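\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\title[Slowly varying tubes and finite singular sets]{Slowly varying tubes and finite first singular sets of mean curvature flow in \texorpdfstring{$\R^3$}{R3}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Jingwen Chen's theorem that every nonempty finite subset of $\R^3$ is the first singular set, at any prescribed small time, of the mean curvature flow of an embedded mean-convex torus. The proof uses only the smooth flow and rests on a pointwise curvature inequality for slowly varying tubes.
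\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Mean curvature flow deforms a surface in $\R^3$ through immersions $F(\cdot,t)$ that solve
\begin{equation}\label{eq:mcf}
 \partial_tF=-H\nu,
\end{equation}
where $\nu$ is the outward unit normal and $H$ is the mean curvature. On a closed surface the curvature becomes unbounded after a finite time, and the points where this happens form the first singular set.

Much is known about the size and shape of singular sets. For mean-convex surfaces, White \cite{White2000} bounded their parabolic dimension by one. When all singularities are spherical or cylindrical, Colding--Minicozzi \cite{CM2016} placed the cylindrical ones on finitely many Lipschitz curves, and Sun--Wang--Xue \cite{SWXRegularity} obtained $C^{2,\alpha}$ curves at the degenerate ones. By Daniels-Holgate--Hershkovits--Sz\'ekelyhidi \cite{DHS}, the singular set of a generic flow is finite.

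Less is known about which sets occur. Altschuler--Angenent--Giga \cite{AAG} studied the pinching of surfaces of revolution, and Gang--Knopf--Sigal \cite{GKS} constructed neckpinches without rotational symmetry. Sun--Xue \cite{SXI,SXII} proved that nondegenerate neckpinches are isolated and stable, and Choi--Daskalopoulos--Sesum \cite{CDS} also proved stability. Tsiamis \cite{Tsiamis} realized arbitrary closed subsets of a linear subspace of codimension at least two, after a small change of the ambient metric. For closed connected surfaces in Euclidean space, Jingwen Chen \cite{Chen} recently realized every finite set. We give a new proof of this result.

\begin{theorem}[Chen]\label{thm:main}
Let $p_1,\ldots,p_n$ be distinct points of $\R^3$. If $T>0$ is smaller than a constant $T_0(p_1,\ldots,p_n)>0$, then some smooth embedded torus $M_0\subset\R^3$ with $H>0$ has a mean curvature flow with first singular time $T$ and first singular set $\{p_1,\ldots,p_n\}$.
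\end{theorem}

\begin{remark}
As in \cite{Chen}, the singularities we obtain are nondegenerate neckpinches. The proof does not use this, and we verify it at the end of Section~\ref{sec:selection}.
\end{remark}

Theorems of this kind were proved by Merle \cite{Merle} for a semilinear heat equation and by D\'avila--del Pino--Wei \cite{DPW} for harmonic map heat flow.

Chen glues copies of a model neckpinch from \cite{SXII} into a tube and recenters each neck infinitely often in Gaussian Sobolev spaces. That argument uses the level-set flow, the normal form and regularization estimates of \cite{SXI,SXII}, comparison estimates of Sz\'ekelyhidi, and the spacetime isolation theorem of \cite{SWXPassing}. The proof below needs none of these, and it quotes no theorem about singularities beyond the blow-up of curvature. Its inputs are the classical facts in Section~\ref{sec:preliminaries}, the heat kernel on the line, and the theorems of Tietze and Brouwer.

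\subsection*{Outline of the proof}
We keep Chen's general plan: a thin tube about a curve through the points, four parameters for each point, and a topological choice of the parameters. Our tube, however, has a radius that oscillates slowly along the whole curve, with nondegenerate critical points and with its deepest minima near the $p_i$. The function $v=|A|^{-2}$ is close to the squared radius. At every point, its third derivatives are much smaller than its first and second derivatives taken together.

We show that this inequality persists until the first singular time. It is imposed on the whole closed surface and involves only curvature, so there are no cutoffs, axes or centers to follow in time. At the scale of the radius, $v$ is then always modeled on a nonconstant polynomial of degree at most two in the axial variable. A point moving with the flow can become singular only if it stays within about one radius of the vertex of this polynomial. Hence each neck has at most one singular point. At the first singular time we record how thick each neck is and, if it has pinched, where it did so. Brouwer's theorem gives parameters for which all necks pinch as prescribed.

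Several of the techniques are borrowed. Rescaling at the first failure of an estimate follows Perelman \cite{Perelman}, and deriving an estimate from a linear Liouville theorem follows Simon \cite{Simon}. The decay of angular Fourier modes on the shrinking cylinder is also the mechanism of the neck improvement theorem of Brendle--Choi \cite{BC}. Our inequality can be viewed as a pointwise counterpart of the cone conditions in Gaussian spaces used in \cite{SXII}.

\section{Preliminaries}\label{sec:preliminaries}
Let $F:M\times[0,S)\to\R^3$ be the maximal solution of \eqref{eq:mcf} starting from an embedded torus with $H>0$. Time derivatives are taken at fixed points of $M$. The surfaces stay embedded with $H>0$, the time $S$ is finite, and $\max|A|\to\infty$ as $t\to S$. On compact subintervals of $[0,S)$ the solution depends continuously on the initial surface in the smooth topology; see \cite{Huisken1984,ACGL}. The first singular set consists of the limits of sequences $F(x_k,t_k)$ along which $|A|\to\infty$.

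Write $\lambda\leq\mu$ for the principal curvatures and $K=\lambda\mu$ for the Gauss curvature, and set
\[
 r=|A|^{-1},\qquad v=r^2,\qquad \psi=\frac K{H^2}=\frac12\Bigl(1-\frac{|A|^2}{H^2}\Bigr).
\]
On a round cylinder, $r$ is the radius and $\psi=0$. We use the scale-invariant quantities
\[
 X=\frac{|\nabla v|^2}{v},\qquad Y=|\nabla^2v|^2,\qquad D=\sqrt{X+Y},\qquad
 E_k=r^k\bigl(|\nabla^{k+2}v|+|\nabla^k\psi|\bigr),\quad k\geq1.
\]
Note that $|\nabla r|\leq D/2$. Let $\ell(x)$ be the length of the shortest noncontractible loop at $x$, divided by $r(x)$. It is scale invariant and continuous in space and time.

The evolution equations of Huisken \cite{Huisken1984,Huisken1990} for $|A|^2$ and $|A|^2/H^2$ read
\begin{equation}\label{eq:evolution}
\begin{aligned}
 (\partial_t-\Delta)v&=-2+2v^2|\nabla A|^2-2v^{-1}|\nabla v|^2,\\
 (\partial_t-\Delta)\psi&=2H^{-1}\langle\nabla H,\nabla\psi\rangle+H^{-4}|H\nabla A-\nabla H\otimes A|^2.
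\end{aligned}
\end{equation}
In particular, $\min_M\psi$ is nondecreasing. Put $U=(v+2t,\psi)$. Where $\lambda<\mu$, the principal curvatures are smooth functions of $(v,\psi)$. In a principal frame $e_1,e_2$ we have $\nabla_kA_{11}=\nabla_k\lambda$ and $\nabla_kA_{22}=\nabla_k\mu$, and by the Codazzi equations these are all the components of $\nabla A$. Thus, away from umbilic points,
\begin{equation}\label{eq:system}
 \nabla A=\mathcal L_A(\nabla U),\qquad (\partial_t-\Delta)U=\mathcal Q_A(\nabla U,\nabla U),
\end{equation}
where $\mathcal L_A$ is linear, $\mathcal Q_A$ is bilinear, and both depend smoothly on $A$.

We use local parabolic regularity and compactness in the following standard forms \cite{EH,LSU,ACGL}. Suppose $|A|$ is bounded on $B\times[t_0,t_1]$, where $B$ is an intrinsic ball. Then each derivative of $A$ is bounded on smaller balls at times away from $t_0$, and up to $t_0$ if the derivatives are bounded at $t_0$. The same holds for bounded solutions of linear systems with principal part $\partial_t-\Delta$ whose coefficients are bounded with all derivatives. Consider next a sequence of pointed closed surfaces, or flows, on which $A$ and its derivatives are bounded at bounded distance and time from the base points. After translations, a subsequence converges smoothly to a complete connected immersed limit. This means convergence in $C^\infty_{\rm loc}$ after composing with time-independent embeddings of an exhaustion of the limit. We use these embeddings to regard functions as defined on the limit.

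Fix $\eta=1/100$. The following lemma will identify our limits.

\begin{lemma}\label{lem:rigidity}
Let $\Sigma$ be a complete connected oriented immersed surface in $\R^3$ on which $A\neq0$, $K\geq0$, $D\leq\eta$ and $r|\nabla^3v|\leq\eta D$. If there is a noncontractible loop at $x\in\Sigma$ of length at most $7r(x)$, then $\Sigma$ is an embedded round cylinder.
\end{lemma}
\begin{proof}
Scale so that $r(x)=1$. A complete oriented surface with $K\geq0$ is simply connected or flat, by Gauss--Bonnet and Cohn-Vossen \cite{CV}. So $\Sigma$ is flat. By Hartman--Nirenberg \cite{HN}, its universal cover is immersed as $(z,s)\mapsto(z,\gamma(s))$ for a unit-speed plane curve $\gamma$. The deck transformations are translations that preserve $z$, and the given loop yields one of length $0<L\leq7$. Thus $\gamma$ and $v=v(s)$ are $L$-periodic, and $1/2\leq r\leq2$ since $|\nabla r|\leq\eta$.

Let $m=\max|v'''|$. Both $v''$ and $v'$ vanish within distance $4$ of any point, so $|v''|\leq4m$, $|v'|\leq16m$ and $D\leq36m$. The hypothesis gives $m\leq72\eta m$, so $m=0$. Hence $\gamma$ is a unit circle, and $L<4\pi$ shows that it is covered once.
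\end{proof}

\section{The radius profile and initial surfaces}\label{sec:initial}
We dilate space by $T^{-1/2}$, so that the goal is a flow with first singular time $1$ and singular points $P_i=p_i/\sqrt T$. The parameters are
\[
 \xi=(\zeta_i,\sigma_i)_{i=1}^n\in Q=\bigl([-8,8]^3\times[\tfrac12,\tfrac32]\bigr)^n.
\]
The symbols $O$ and $o$ refer to $T\to0$, and they and the constants $c,C>0$ are uniform in $\xi$.

Choose a smooth embedding $\Gamma:\R/2\pi n\Z\to\R^3$ with $\Gamma(2\pi i)=p_i$. Let $\chi$ be a smooth even function that equals one on $[-1,1]$, is supported in $(-2,2)$ and is nonincreasing on $[0,\infty)$. Put $N=\lceil T^{-1/3}\rceil$ and $\eps=N\sqrt T$, so that $\eps\to0$ and $\sqrt T\leq\eps^3$. For $u\in\R/2\pi n\Z$ and $y\in\R/2\pi nN\Z$, define
\begin{align*}
 \Gamma_\xi(u)&=T^{-1/2}\Gamma(u)+\sum_i\chi(u-2\pi i)\,\zeta_i,\\
 f_\xi(y)&=5-\cos y-\sum_i(4-2\sigma_i)\,\chi(y-2\pi Ni).
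\end{align*}
Then $1\leq f_\xi\leq6$. Every nonzero term of $f_\xi'$ has the sign of $\sin y$, so $|f_\xi'|\geq|\sin y|$. On $\pi\Z$ we have $f_\xi'=0$ and $|f_\xi''|=1$. The critical value at $2\pi Ni$ is $2\sigma_i\leq3$, and all other critical values are at least $4$.

Let $M_0^{T,\xi}$ be the tube about $\Gamma_\xi$ whose normal cross-section at $\Gamma_\xi(u)$ is the circle of squared radius $h=f_\xi(Nu)$. The curves $\sqrt T\,\Gamma_\xi$ converge smoothly to $\Gamma$. For small $T$, the tubes are therefore embedded tori, and a normal frame of $\Gamma$ projects to a normal frame of $\Gamma_\xi$. Using $u$ and the angle in this frame, we parametrize the tubes over a fixed torus $M$, smoothly in $\xi$. Let $B_i\subset M$ be the closed band over the points of $\Gamma_\xi$ within arclength $2$ of $\Gamma_\xi(2\pi i)=P_i+\zeta_i$. It is independent of $\xi$, since that arc is only translated as $\xi$ varies.

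\begin{lemma}\label{lem:initial}
For small $T$, the torus $M_0^{T,\xi}$ has $H>0$ and the following properties.
\begin{enumerate}
\item[(i)] At every point, $1/2\leq r\leq3$ and $\ell\leq2\pi+o(1)$, and for each $k\geq1$,
\[
 \psi=O(\eps^2),\qquad \nabla^kA=O(\eps),\qquad c\eps^2\leq D\leq C\eps,\qquad E_k=O(\eps^3).
\]
\item[(ii)] Every point at which $X<Y$ and $v\leq7/2$ lies in some $B_i$.
\item[(iii)] If $x,x'\in B_i$, then $v(x)=2\sigma_i+o(1)$ and $|F(x,0)-P_i-\zeta_i|\leq4$, and the intrinsic distance from $x$ to $x'$ is less than $10r(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $y=Nu$ and $h$ as functions of the arclength $s$ of $\Gamma_\xi$. We have $c\eps\leq y'\leq C\eps$ and $y^{(k)}=O(\eps^4)$ for $k\geq2$. Hence
\[
 h'=f_\xi'(y)\,y',\qquad h''=f_\xi''(y)\,y'^2+O(\eps^4),\qquad h^{(k)}=O(\eps^3)\quad(k\geq3).
\]
The curvature vector of $\Gamma_\xi$ and all its derivatives are $O(\sqrt T)=O(\eps^3)$. Define an angle $\theta$ locally by a parallel normal frame. In the coordinates $(s,\theta)$, the two fundamental forms of the tube then differ by $O(\eps^3)$, in every $C^k$, from those of the surface of revolution with radius $R=\sqrt h$. On that surface,
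\[
 g=(1+R'^2)\dd s^2+R^2\dd\theta^2,\qquad
 \lambda=-\frac{R''}{(1+R'^2)^{3/2}},\qquad \mu=\frac1{R(1+R'^2)^{1/2}},
\]
so $v-h$ and $\psi$ are smooth functions of $(R,R'^2,R'')$ that vanish when the last two arguments do. Consequently, on the tube, $v-h$ and $\psi$ are $O(\eps^2)$ and their coordinate derivatives of positive order are $O(\eps^3)$. The Christoffel symbols are $O(\eps)$ and their derivatives are $O(\eps^2)$. This gives $H>0$, $\nabla^kA=O(\eps)$, $E_k=O(\eps^3)$, and
\[
 |\nabla v|=|h'|+O(\eps^3),\qquad |\nabla^2v|=|h''|+O(\eps|h'|+\eps^3)=O(\eps^2).
\]
The meridians give the bound on $\ell$. Only the lower bound on $D$ remains to be shown in (i).

At a point where $|\nabla v|=O(\eps^2)$ we have $\sin y=O(\eps)$. So $s$ is at bounded distance from some $s_0$ with $y(s_0)\in\pi\Z$. With $\beta=y'(s_0)^2\geq c\eps^2$, Taylor's formula gives
\[
 |\nabla v|=\beta|s-s_0|+O(\eps^3),\qquad |\nabla^2v|=\beta+O(\eps^3),\qquad v=h(s_0)+O(\eps^2).
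\]
Thus $D\geq c\eps^2$ everywhere. These formulas apply in particular where $X<Y$, and there they give $|s-s_0|^2\leq v+O(\eps)$. If also $v\leq7/2$, then $|s-s_0|<2$ and $h(s_0)<4$, which proves (ii).

On $B_i$ we have $r=\sqrt{2\sigma_i}+o(1)$ and $1\leq2\sigma_i\leq3$. Its points lie within $2+r+o(1)$ of $P_i+\zeta_i$, and its intrinsic diameter is at most $4+\pi r+o(1)$. This proves (iii).
\end{proof}

\section{Pointwise estimates and isolation}\label{sec:estimates}
\subsection{Convergence to the cylinder}
We will show that for small $T$ the flow from $M_0^{T,\xi}$ satisfies
\begin{equation}\label{eq:bootstrap}
 |\partial_tv+2|\leq1,\qquad v\,\partial_tD\geq-\tfrac12D,\qquad 0<D\leq\eta,\qquad E_1\leq\eta D,\qquad \ell\leq7
\end{equation}
for as long as it is smooth.

In the next two lemmas we take $T_j\to0$, $\xi_j\in Q$, and a spacetime point $(x_j,t_j)$ of the $j$-th flow, and we assume that \eqref{eq:bootstrap} holds on $M\times[0,t_j)$. For large $j$, the last three conditions then hold at $t_j$ as well. If $t_j=0$, this follows from Lemma~\ref{lem:initial}(i). Otherwise it follows by continuity, with the second condition keeping $D$ positive.

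Shift time and rescale parabolically so that $t_j$ becomes $0$ and $r(x_j,0)=1$. The initial time becomes $-\alpha_j$, and we may assume $\alpha_j\to\alpha\in[0,\infty]$. Convergence will mean uniform convergence of all derivatives on bounded spacetime sets with $-\alpha_j\leq t\leq0$. The equations express time derivatives through spatial ones, so only the latter need to be checked, even when $\alpha=0$.

\begin{lemma}\label{lem:cylinder}
After rigid motions, a subsequence of the rescaled flows converges to the shrinking cylinder
\[
 (z,\rho\cos\theta,\rho\sin\theta),\qquad \rho=\sqrt{1-2t},\qquad (z,\theta)\in\R\times\R/2\pi\Z,
\]
with $x_j$ corresponding to $z=\theta=0$.
\end{lemma}
\begin{proof}
We first claim that any smooth limit $\Sigma$ of slices at bounded times $t_j'\in[-\alpha_j,0]$, based at $x_j$, is a round cylinder. Since $v(x_j,t_j')\leq1+3|t_j'|$ and $|\nabla r|\leq\eta$, we have $A\neq0$ on $\Sigma$. Since $\min\psi$ is nondecreasing and initially tends to zero, we have $K\geq0$ on $\Sigma$. The bounds $D\leq\eta$ and $r|\nabla^3v|\leq\eta D$ pass to the limit. The shortest noncontractible loops at $x_j$ subconverge to a loop of length at most $7r$ at the base point. This loop is noncontractible, because a null-homotopy has compact image and could be transplanted to $M$. Lemma~\ref{lem:rigidity} proves the claim.

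Next, the slices at $t_j'=-\min\{\alpha_j,1/4\}$ subconverge. Indeed, $r(x_j,-\alpha_j)\geq1$, so by Lemma~\ref{lem:initial}(i) the dilation factor is at least $1/3$. Hence $A$ and its derivatives are uniformly bounded on the rescaled initial slices. This suffices if $\alpha_j\leq1/4$. If $\alpha_j>1/4$, then $\partial_tv\leq-1$ and $v(\cdot,0)>0$ give $v\geq1/4$ on all of $M\times[-\alpha_j,-1/4]$, and the derivative estimates apply.

By the claim, $v(\cdot,t_j')$ converges locally uniformly to a constant, which is at least $1$. Let $B$ be the ball of any fixed radius about $x_j$ at time $t_j'$. Since $-3\leq\partial_tv\leq0$, we have $v\geq1/5$ on $B\times[-\alpha_j,0]$ for large $j$. So the flows subconverge up to time $0$. By the claim again, every slice of the limit is a round cylinder. On the limit, therefore, $\partial_t\nu=\nabla H=0$ and $\partial_tv=-2$.
\end{proof}

\subsection{Linearization and continuation}
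By Lemma~\ref{lem:cylinder}, the positive numbers $\delta_j=D(x_j,0)$ tend to zero. Put
\[
 U_j=(w_j,\phi_j)=\delta_j^{-1}\bigl(v+2t-1,\ \psi-\psi(x_j,0)\bigr).
\]

\begin{lemma}\label{lem:linear}
Along a further subsequence, $\phi_j\to0$ and $w_j\to az+b(z^2/2+t)$, where $a^2+b^2=1$.
\end{lemma}
\begin{proof}
\emph{Step 1: the linear limit.} By \eqref{eq:bootstrap},
\[
 \partial_t\log D\geq-\frac1{2v},\qquad
 r|\nabla D|\leq|\nabla^2v|+\tfrac12X+r|\nabla^3v|\leq2D.
\]
Integrating the first inequality backward in time at $x_j$, and then the second in space, gives
\begin{equation}\label{eq:growth}
 \limsup_{j\to\infty}\delta_j^{-1}D\leq e^{2\pi}\rho^{1/2}e^{2|z|/\rho}
\end{equation}
locally uniformly. Since $|\nabla v|\leq rD$ and $|\nabla\psi|\leq D/r$, the gradients $\nabla U_j$ are locally bounded. If $\alpha<\infty$, all their derivatives at the initial time are locally bounded too, because $|\nabla^2v|\leq D$ and, by Lemma~\ref{lem:initial}(i), $E_k=o(D)$ there.

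By \eqref{eq:system}, $U_j$ solves the linear system $(\partial_t-\Delta)U_j=\mathcal Q_A(\nabla U,\nabla U_j)$, whose first-order coefficients tend to zero smoothly. Parabolic regularity for the differentiated system bounds all derivatives of $\nabla U_j$ locally. The system itself bounds $\partial_tU_j$, and $U_j(x_j,0)=0$. Hence a subsequence of $U_j$ converges to a pair $(w,\phi)$ annihilated by $\partial_t-\partial_z^2-\rho^{-2}\partial_\theta^2$. From $E_1\leq\eta D$ and \eqref{eq:growth},
\begin{equation}\label{eq:remainder}
 |\nabla^3w|+|\nabla\phi|\leq C\rho^{-1/2}e^{2|z|/\rho}.
\end{equation}
If $\alpha<\infty$, the left side vanishes at $t=-\alpha$. Write $\hat w_k(z,t)$ and $\hat\phi_k(z,t)$ for the Fourier coefficients in $\theta$.

\emph{Step 2: $\hat w_{\pm1}=0$.} This expresses that the cross-sections are closed curves. Fix $z$ and a time $t$ that lies in $[-\alpha_j,0]$ for large $j$. Let $\gamma_j$ be the curve on the $j$-th surface corresponding to the circle at height $z$, with arclength $s$ and unit tangent $\tau$. Since $\oint\tau\dd s=0$ and $\nu'=A\tau$, integration by parts gives
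\begin{equation}\label{eq:closed}
 \oint_{\gamma_j}r'\nu\dd s=\oint_{\gamma_j}(\tau-rA\tau)\dd s
 =\oint_{\gamma_j}\bigl[(1-r\lambda)\langle\tau,e_1\rangle e_1+(1-r\mu)\langle\tau,e_2\rangle e_2\bigr]\dd s.
\end{equation}
By Step~1 and \eqref{eq:system}, $\nabla A$ and $\nabla^2A$ are $O(\delta_j)$ along $\gamma_j$. The Ricci identity
\[
 |\nabla_1\nabla_2A_{12}-\nabla_2\nabla_1A_{12}|=|\lambda|\,\mu(\mu-\lambda)
\]
gives $\lambda=O(\delta_j)$, and so $1-r\mu=O(\delta_j^2)$. As a vector in $\R^3$, $e_1$ satisfies $|e_1'|\leq|\lambda|+|\nabla A|/(\mu-\lambda)=O(\delta_j)$. Thus $e_1=V_j+O(\delta_j)$ along $\gamma_j$, where the constant unit vectors $V_j$ converge to the direction of the axis. Since $\langle\tau,e_1\rangle\to0$, the right side of \eqref{eq:closed} is a multiple of $V_j$ plus $o(\delta_j)$. After division by $\delta_j$, the left side converges to
\[
 \frac1{2\rho}\int_0^{2\pi}w_\theta\,(0,\cos\theta,\sin\theta)\dd\theta.
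\]
This vector is both parallel and orthogonal to the axis, so it vanishes.

\emph{Step 3: the other modes.} Let $\omega$ be any of the functions
\[
 \partial_z^3\hat w_0,\qquad \rho^{-k^2}\hat w_k\quad(|k|\geq2),\qquad
 \partial_z\hat\phi_0,\qquad \rho^{-k^2}\hat\phi_k\quad(|k|\geq1).
\]
Since $\rho'=-1/\rho$, it solves $\omega_t=\omega_{zz}$. We have $\rho\geq1$, $|w_{\theta\theta\theta}|\leq\rho^3|\nabla^3w|$ and $|\phi_\theta|\leq\rho|\nabla\phi|$, so \eqref{eq:remainder} gives $|\omega|\leq C\rho^{-1/2}e^{2|z|/\rho}$ in each case. A solution with this growth is the convolution of its values at any earlier time $t_0$ with the heat kernel. If $\alpha<\infty$, then $\omega(\cdot,-\alpha)=0$, so $\omega=0$. If $\alpha=\infty$, put $\rho_0=\rho(t_0)$. Since $t-t_0\leq\rho_0^2$,
\[
 |\omega(z,t)|\leq2C\rho_0^{-1/2}\exp\Bigl(\frac{2|z|}{\rho_0}+\frac{4(t-t_0)}{\rho_0^2}\Bigr)\longrightarrow0\qquad\text{as }t_0\to-\infty,
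\]
so again $\omega=0$.

Thus $\phi$ is constant in space, and $w$ is independent of $\theta$ and at most quadratic in $z$. The heat equation and $U_j(x_j,0)=0$ give the stated limits, and $D(x_j,0)=\delta_j$ gives $a^2+b^2=1$.
\end{proof}

\begin{proposition}\label{prop:estimates}
For small $T$ and all $\xi\in Q$, the inequalities \eqref{eq:bootstrap} hold on $M\times[0,S)$. Uniformly on this set,
\begin{equation}\label{eq:ode}
 \psi=o(1),\qquad \partial_tv=-2+o(1),\qquad v\,\partial_tX=2X+o(D^2),\qquad v\,\partial_tY=o(D^2).
\end{equation}
Moreover, if $X\leq Y$ at both $(x,t)$ and $(x',t)$, then the intrinsic distance $d_t(x,x')$ is not equal to $10r(x,t)$.
\end{proposition}
\begin{proof}
In the setting of Lemmas~\ref{lem:cylinder} and~\ref{lem:linear}, we have the smooth limits
\begin{equation}\label{eq:XY}
 \delta_j^{-2}X\to\frac{(a+bz)^2}{1-2t},\qquad \delta_j^{-2}Y\to b^2.
\end{equation}
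So \eqref{eq:ode} holds along the base points, and there also $D\to0$, $E_1/D\to0$ and $v\,\partial_tD/D\to a^2\geq0$. The shortest noncontractible loop at $x_j$ lies in the annulus $|z|\leq8$. The circle $z=0$ is therefore noncontractible in $M$, and $\limsup\ell(x_j,0)\leq2\pi$. Hence, along a subsequence, all inequalities in \eqref{eq:bootstrap} are strict at the base points.

Suppose that \eqref{eq:bootstrap} fails somewhere on each flow of a sequence with $T_j\to0$, and let $t_j$ be the infimum of the times of failure. Since $M$ is compact, some inequality is not strict at some point $(x_j,t_j)$. This contradicts the preceding paragraph, so \eqref{eq:bootstrap} holds for small $T$. The two lemmas now apply to arbitrary base points, which proves \eqref{eq:ode}.

If the last assertion failed along a sequence, rescale about $(x,t)$. By \eqref{eq:XY}, the unit cylinder would contain a point $(z,\theta)$ at distance $10$ from $(0,0)$ with $|a|\leq|b|$ and $|a+bz|\leq|b|$. These inequalities force $b\neq0$ and $|z|\leq2$, so the distance is at most $2+\pi$, a contradiction.
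\end{proof}

\subsection{Uniform isolation}
From now on $T$ is small. Since $-3\leq\partial_tv\leq-1$ and $v>0$, we have $v\geq S-t$ and $|\partial_tF|\leq\sqrt2\,|A|\leq\sqrt{2/(S-t)}$. So $v$ and $F$ converge uniformly as $t\to S$ to continuous maps $\bar v\geq0$ and $\bar F$ on $M$, with
\begin{equation}\label{eq:limits}
 S-t\leq v(\cdot,t)-\bar v\leq3(S-t),\qquad |F(\cdot,t)-\bar F|\leq\sqrt{8(S-t)}.
\end{equation}
The function $\bar v$ has a zero, and the first singular set is $\bar F(\{\bar v=0\})$. Away from this set the flow is smooth up to time $S$, and it remains embedded there by the strong maximum principle.

\begin{proposition}\label{prop:isolation}
Every zero of $\bar v$ lies in some $B_i$, and $\bar F$ is constant on $B_i\cap\{\bar v=0\}$. Moreover,
\begin{equation}\label{eq:band}
 S+\tfrac12\bar v=\sigma_i+o(1),\qquad |\bar F-P_i-\zeta_i|\leq8\qquad\text{on }B_i.
\end{equation}
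\end{proposition}
\begin{proof}
Since $S\leq v(\cdot,0)\leq9$, integrating \eqref{eq:ode} gives $\bar v=v(\cdot,0)-2S+o(1)$. Together with Lemma~\ref{lem:initial}(iii), this proves the first formula in \eqref{eq:band}. In particular $S\leq3/2+o(1)<2$, and the second formula follows from \eqref{eq:limits} and Lemma~\ref{lem:initial}(iii).

Let $\bar v(x)=0$. We claim that $X<Y$ at $(x,t)$ for every $t$. Wherever $X\geq Y$ we have $0<D^2\leq2X$, so \eqref{eq:ode} gives
\[
 \partial_t(X-Y)>0,\qquad v\,\partial_tX\geq X.
\]
If $X\geq Y$ held at $x$ at one time, it would thus hold at all later times. By \eqref{eq:limits}, we would then have $\partial_t\log X\geq1/(3(S-t))$, so $X\to\infty$. This contradicts $D\leq\eta$ and proves the claim. Since $v(x,0)=2S+o(1)\leq7/2$, Lemma~\ref{lem:initial}(ii) puts $x$ in some $B_i$.

Let $x'$ be another zero of $\bar v$ in $B_i$. The ratio $d_t(x,x')/r(x,t)$ is initially less than $10$ by Lemma~\ref{lem:initial}(iii). It never equals $10$, by the claim and Proposition~\ref{prop:estimates}. Hence $|F(x,t)-F(x',t)|<10r(x,t)\to0$ as $t\to S$.
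\end{proof}

\section{Selection of the parameters}\label{sec:selection}
Fix a small $T$, and write $S_\xi$, $\bar v_\xi$ and $\bar F_\xi$ for the objects belonging to the flow from $M_0^{T,\xi}$.

\begin{lemma}\label{lem:continuity}
The maps $\xi\mapsto S_\xi$, $\xi\mapsto\bar v_\xi\in C^0(M)$ and $\xi\mapsto\bar F_\xi\in C^0(M,\R^3)$ are continuous on $Q$.
\end{lemma}
\begin{proof}
Fix $\xi$ and $t<S_\xi$. For $\xi'$ near $\xi$ the flow exists beyond $t$, and its slice at time $t$ converges smoothly to that for $\xi$ as $\xi'\to\xi$. By \eqref{eq:limits},
\[
 0<S_{\xi'}-t\leq\min v_{\xi'}(\cdot,t)\longrightarrow\min v_\xi(\cdot,t)\leq3(S_\xi-t).
\]
So, by \eqref{eq:limits} again, the triple $(S_{\xi'},\bar v_{\xi'},\bar F_{\xi'})$ is within $C\sqrt{S_\xi-t}$ of $(t,v_{\xi'}(\cdot,t),F_{\xi'}(\cdot,t))$ for all $\xi'$ near $\xi$. The latter triple is continuous in $\xi'$, and $S_\xi-t$ can be taken arbitrarily small.
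\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:continuity}, the functions $m_i(\xi)=\min_{B_i}\bar v_\xi$ are continuous, so the sets $Z_i=\{m_i=0\}\subset Q$ are closed. For $\xi\in Z_i$, let $q_i(\xi)$ be the single value of $\bar F_\xi$ on $B_i\cap\{\bar v_\xi=0\}$. The map $q_i$ is continuous. Indeed, if $\xi_k\to\xi$ in $Z_i$, then zeros of $\bar v_{\xi_k}$ in $B_i$ subconverge to a zero of $\bar v_\xi$, and their images converge to $q_i(\xi)$.

By \eqref{eq:band}, the map $\xi\mapsto P_i+\zeta_i-q_i(\xi)$ sends $Z_i$ into $[-8,8]^3$. Tietze's theorem extends it to a continuous map $W_i:Q\to[-8,8]^3$. Define
\[
 G(\xi)=\Bigl(W_i(\xi),\ 1+\sigma_i-S_\xi-\tfrac12m_i(\xi)\Bigr)_{i=1}^n.
\]
The second entries are $1+o(1)$ by \eqref{eq:band}, so $G$ maps $Q$ into itself when $T$ is small. By Brouwer's theorem, $G$ has a fixed point $\xi$. It satisfies
\[
 W_i(\xi)=\zeta_i,\qquad S_\xi+\tfrac12m_i(\xi)=1,\qquad i=1,\ldots,n.
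\]
By Proposition~\ref{prop:isolation}, at least one $m_i(\xi)$ is zero. Hence $S_\xi=1$ and all the $m_i(\xi)$ are zero. Thus $\xi\in Z_i$ for every $i$, and $W_i(\xi)=\zeta_i$ says that $q_i(\xi)=P_i$. The same proposition shows that there are no other singular points at time $1$. The torus $M_0=\sqrt T\,M_0^{T,\xi}$ therefore has first singular time $T$ and first singular set $\{p_1,\ldots,p_n\}$.
\end{proof}

\begin{remark}
We verify nondegeneracy in the sense of \cite{SXI}. Let $\bar v(x)=0$ and rescale the flow by $(S-t)^{-1/2}$ about $\bar F(x)$. By \eqref{eq:limits}, the rescaled surfaces have bounded curvature, hence bounded curvature derivatives, and the image of $x$ stays bounded. Since the flow is mean-convex and $\psi$ is small, they converge to a round cylinder of multiplicity one \cite{White2000,White2003,CM2015}. At a degenerate neckpinch, the graph function over this cylinder is $O(\sqrt{S-t})$ in Gaussian $L^2$ by \cite[Thm.~1.4]{SWXRegularity}. Interpolation would then give $D(x,t)=O((S-t)^{1/3})$ as $t\to S$. But \eqref{eq:ode} and $v\geq S-t$ give $\partial_t\log D\geq-1/(4(S-t))$, so $D(x,t)/(S-t)^{1/4}$ is nondecreasing.
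\end{remark}

\end{document}
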